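\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}_\mu}

\begin{document}

\title[THE OPTIMAL RATE IN TOTAL VARIATION]{THE OPTIMAL RATE OF CONVERGENCE IN TOTAL
VARIATION FOR A GIVEN DIRICHLET FORM.}
\author{Claude}
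\date{Autonomous unpublished manuscript}

\begin{abstract}
A rate of convergence to equilibrium obtained from a functional inequality depends only on
the invariant measure and the Dirichlet form. We determine the best such rate in total
variation distance, up to universal constants, for every weighted manifold of dimension at
least three, every Orlicz class of initial densities and every precision. It is an explicit
functional of the capacity-measure profile. The upper bound holds in all dimensions, and for
Markov chains. It is matched on each given manifold, both by smooth incompressible drifts
and by reversible diffusions with a larger carr\'e du champ. No curvature bound, Poincar\'e
inequality or regularity of the profile is assumed. We deduce necessary and sufficient
conditions for exponential decay and for uniform ergodicity.

\medskip

\noindent{\sc R\'esum\'e.} Nous d\'eterminons, \`a des constantes universelles pr\`es, la
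meilleure vitesse de convergence en variation totale que l'on puisse d\'eduire de la mesure
invariante et de la forme de Dirichlet, pour toute classe d'Orlicz de densit\'es initiales.
Elle s'exprime \`a l'aide du profil capacit\'e-mesure. En dimension au moins trois, elle est
atteinte sur chaque vari\'et\'e par des d\'erives incompressibles, ainsi que par des
diffusions r\'eversibles de carr\'e du champ plus grand.
\end{abstract}

\maketitle

\section{\bf Introduction, framework and main results.}

Consider an ergodic diffusion with invariant probability measure $\mu$, started from a law
$h\mu$ about which we only know a moment of $h$. Cattiaux and Guillin
\cite[Section 1.2]{CG} asked what the functional inequalities satisfied by $\mu$ can tell us
about its convergence in total variation distance. They obtained rates from Poincar\'e,
logarithmic Sobolev, $F$-Sobolev and weak inequalities. In each case the distance is first
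bounded by a smoother quantity, and it was left open how much is lost in this way.

A functional inequality does not see the antisymmetric part of the generator, and it remains
true when the Dirichlet form is increased. Any rate derived from it therefore applies to a
whole family of diffusions. The best possible answer to the question is the worst rate in
this family, and the purpose of this paper is to compute it.

\subsection{\bf The framework.}

Let $M$ be a complete connected Riemannian manifold without boundary, of dimension $d$, and
let $\mu$ be a probability measure on $M$ with a smooth positive density. We write $\dv$ for
the divergence with respect to $\mu$, and
$$L=\dv\nabla,\qquad \cE(f,\varphi)=\int\nabla f\cdot\nabla\varphi\,d\mu,\qquad
\cE(f)=\cE(f,f).$$
The domain of $\cE$ is $H^1=\{f\in L^2(\mu):|\nabla f|\in L^2(\mu)\}$, in which
$C_c^\infty(M)$ is dense. We call \emph{admissible} any generator
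$$\cL f=\dv(A\nabla f)+Z\cdot\nabla f,$$
where $A\geq I$ is a smooth bounded field of symmetric endomorphisms and $Z$ is a smooth
bounded vector field with $\dv Z=0$. Two subfamilies will play a role:
\begin{itemize}
\item $\mathfrak L_{\rm drift}$, for which $A=I$ and $Z$ has compact support. These generators
have the same invariant measure and the same carr\'e du champ as $L$.
\item $\mathfrak L_{\rm rev}$, for which $Z=0$ and $A-I$ has compact support. These generators
are reversible, with a larger carr\'e du champ than $L$.
\end{itemize}

The form $\cE_\cL(f,\varphi)=\int(A\nabla f\cdot\nabla\varphi-\varphi\,Z\cdot\nabla f)\,d\mu$
is closed and sectorial on $H^1$. It defines a Markov semi-group $P_t$ which preserves
$\mu$, and the adjoint $P_t^*$ is obtained by changing $Z$ into $-Z$. For $g\in L^2(\mu)$ and
$t>0$, the function $P_tg$ is smooth, belongs to $H^1$, and satisfies
\begin{equation}\label{eqvar}
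\frac d{dt}\Var_\mu(P_tg)\leq-2\,\cE(P_tg).
\end{equation}
The same holds for $P_t^*$. For a probability density $h$ we set
$$D_\cL(t,h)=\sup_{0\leq g\leq1}\Big|\int g\,(P_t^*h-1)\,d\mu\Big|,\qquad
T_\cL(h,\eps)=\inf\{t\geq0:D_\cL(t,h)\leq\eps\}.$$
Thus $D_\cL(t,h)=\frac12\|P_t^*h-1\|_1$ is the total variation distance to equilibrium. It is
non-increasing in $t$.

\subsection{\bf The optimal rate.}

Two functions enter the result. The first one describes the Dirichlet form. Let $\mathcal C$
be the set of continuous functions of $H^1$ with values in $[0,1]$. The
\emph{capacity-measure profile} is
$$\kappa(s)=\inf\{\cE(f):f\in\mathcal C,\ \mu(f=1)\geq s,\ \mu(f>0)\leq1/2\},
\qquad 0<s<1/2.$$
It is finite and non-decreasing. It is also positive, because a Poincar\'e inequality holds on
smooth connected compact sets of measure arbitrarily close to $1$. Recall that the
Poincar\'e inequality on $M$ amounts to $\kappa(s)\geq cs$, and the logarithmic Sobolev
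inequality to $\kappa(s)\geq cs\log(1/s)$, for some $c>0$ (see \cite{Maz,BR,BCR}).

The second one describes the initial laws. Let $\psi:[0,\infty)\to[0,\infty]$ be convex and
lower semi-continuous, with $\psi(0)=0$, and neither identically $0$ nor identically $\infty$
on $(0,\infty)$. Let $\psi^{-1}(y)=\sup\{u:\psi(u)\leq y\}$, and put
$$\cH_\psi=\Big\{h\text{ probability density}:\int\psi(|h-1|)\,d\mu\leq1\Big\},\qquad
G_\psi(s)=1\wedge s\,\psi^{-1}(1/s).$$
The function $G_\psi$ is concave and non-decreasing. This setting covers everything from
bounded densities to arbitrary ones, the latter corresponding to $\psi(u)=u/2$ and $G_\psi=1$.

For a non-decreasing function $G$ and $\eps>0$, define
\begin{equation}\label{eqTheta}
\Theta_G(\eps)=\int_0^{1/2}\one_{G(s)>\eps}\,\frac{ds}{\kappa(s)}
\ +\ \sup_{0<s<1/2}\ \frac s{\kappa(s)}\,\log_+\frac{G(s)}\eps\ \in[0,\infty].
\end{equation}
We write $\Theta_\psi$ for $\Theta_{G_\psi}$.

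\begin{theorem}\label{thmmain}
There is a universal constant $C$ such that the following holds for all $M$, $\mu$, $\psi$ as
above and all $\eps>0$.
\begin{enumerate}
\item[(i)] For every admissible $\cL$ and every $h\in\cH_\psi$,
$$T_\cL(h,\eps)\leq C\,\Theta_\psi(\eps/C).$$
\item[(ii)] If $d\geq3$, and $\mathfrak L$ is either $\mathfrak L_{\rm drift}$ or
$\mathfrak L_{\rm rev}$, then
$$\sup_{\cL\in\mathfrak L}\ \sup_{h\in\cH_\psi}\ T_\cL(h,\eps)\geq C^{-1}\,\Theta_\psi(C\eps).$$
\end{enumerate}
\end{theorem}

One may think of $s/\kappa(s)$ as the time during which the best trap of measure $s$ retains
the process, and of $G_\psi(s)$ as the excess mass that an initial law can put in it. The
second term of \eqref{eqTheta} is the time needed to empty the worst trap. The first one is
the time needed to go through the traps of all sizes, one after the other. These traps may
lie in unrelated parts of $M$, so that the diffusion generated by $L$ meets only one of them.
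The content of (ii) is that a drift can always connect them in series.

Part (ii) holds for \emph{each} pair $(M,\mu)$, and not only for a model space with the same
profile. Hence, in dimension at least three, no argument which uses only $\mu$ and $\cE$ can
improve on (i) by more than the constants, for any measure or any $\psi$. In particular we
obtain necessary and sufficient conditions.

\begin{corollary}\label{corexp}
Let $d\geq3$ and assume that $\psi(u)/u\to\infty$ as $u\to\infty$. The following are
equivalent.
\begin{enumerate}
\item[(a)] There are $K,\lambda>0$ such that $D_\cL(t,h)\leq Ke^{-\lambda t}$ for all
$t\geq0$, $h\in\cH_\psi$ and $\cL\in\mathfrak L_{\rm drift}$.
\item[(b)] The Poincar\'e inequality holds, and
$\displaystyle\int_s^{1/2}\frac{da}{\kappa(a)}=O\Big(\log\frac1{G_\psi(s)}\Big)$ as $s\to0$.
\end{enumerate}
\end{corollary}

For densities of bounded entropy, the right hand side in (b) is $O(\log\log(1/s))$. So what is
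needed is an averaged form of the logarithmic Sobolev inequality, which is strictly weaker than
the inequality itself (Example \ref{exnoLS}).

For arbitrary initial laws, let
$t_{\rm mix}(\cL)=\inf\{t:\sup_x\|P_t(x,\cdot)-\mu\|_{TV}\leq1/4\}$. Let $C_{2,1}$ be the best
constant in the Poincar\'e inequality for the Lorentz space $L^{2,1}$,
\begin{equation}\label{eqlorentz}
\Big(\int_0^\infty\mu(f>r)^{1/2}\,dr\Big)^2\leq C_{2,1}\,\cE(f),
\end{equation}
where $f\geq0$ runs over the continuous functions of $H^1$ with $\mu(f>0)\leq1/2$.

\begin{corollary}\label{corunif}
If $d\geq3$, then up to universal multiplicative constants
$$\sup_{\cL\in\mathfrak L_{\rm drift}}t_{\rm mix}(\cL)\ \asymp\
\sup_{\cL\in\mathfrak L_{\rm rev}}t_{\rm mix}(\cL)\ \asymp\
\int_0^{1/2}\frac{ds}{\kappa(s)}\ \asymp\ C_{2,1}.$$
\end{corollary}

In \cite[Section 4]{CG} the authors look for an inequality attached to the total variation
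distance itself, and suspect that uniform decay is equivalent to ultracontractivity. The one
dimensional criteria collected in \cite{Chen} already rule out this equivalence. Corollary
\ref{corunif} identifies the inequality which does the job.

\subsection{\bf About this paper.}

Upper bounds in terms of a profile have a long history. For Markov chains, the conductance
profile was used by Lov\'asz and Kannan \cite{LK} and by Morris and Peres \cite{MP} (see also
\cite{KLM}), and the spectral profile by Goel, Montenegro and Tetali \cite{GMT}. Slow decay is
usually studied through the weak Poincar\'e inequalities of R\"ockner and Wang \cite{RW}; see
\cite{ALPW} for sharper consequences of them. The bounds of \cite{GMT,RW,ALPW} go through the
$L^2$ norm. For total variation, the first term of \eqref{eqTheta} is never worse than the
spectral profile bound, up to a constant, and it can be finite when the latter is infinite
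(Remark \ref{remspectral}). The condition $\int_0ds/\kappa(s)<\infty$ is familiar in elliptic
theory: Cianchi and Maz'ya \cite{CM} show that it makes the eigenfunctions bounded.

Much less is known about converses. Kozma \cite{Koz} showed that the spectral profile can
overestimate the mixing time of a given chain by an unbounded factor. Ding and Peres \cite{DP}
showed that comparable Dirichlet forms can have very different mixing times. So one cannot
hope to read the rate of an individual process from the constants in its functional
inequalities, and a supremum as in (ii) is needed. Incompressible drifts are mostly studied
as a way of accelerating convergence \cite{HHS}, but Iyer, Novikov, Ryzhik and Zlato\v s
\cite{INRZ} proved that they can increase exit times from planar domains.

Section \ref{secupper} proves Theorem \ref{thmmain} (i). We use the evolving sets of
\cite{MP}, but each step lasts a time dictated by the capacity, and we control the total time
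with two concave Lyapunov functions.

Section \ref{secscales} splits the capacity into dyadic scales, by Maz'ya's truncation method
\cite{Maz}, and gathers all the scales in a single test function.

Section \ref{seclower} proves (ii). It is known that a strong drift forces solutions to be
nearly constant along its trajectories \cite{BHN}. We build drifts which short-circuit
prescribed open sets, whether they are connected or not. This uses wires of zero capacity,
hence the assumption $d\geq3$. We do not claim (ii) when $d\leq2$. Note also that the slow
generator is allowed to depend on $\psi$ and $\eps$.

Section \ref{secexamples} contains the proofs of the corollaries and some examples.

\section{\bf A general upper bound.}\label{secupper}

In this section $\cL$ is admissible and $d$ is arbitrary. We prove a bound for each individual
density. Set
$$G_h(s)=1\wedge\sup\Big\{\int|h-1|\,g\,d\mu:0\leq g\leq1,\ \int g\,d\mu\leq s\Big\}.$$
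This function is concave, continuous and non-decreasing, and $G_h(0)=0$. If $h\in\cH_\psi$,
Jensen's inequality gives $G_h\leq G_\psi$. Theorem \ref{thmmain} (i) is thus contained in the
next statement.

\begin{theorem}\label{thmupper}
There is a universal constant $C$ such that $T_\cL(h,\eps)\leq C\,\Theta_{G_h}(\eps/C)$ for
all probability densities $h$ and all $\eps>0$.
\end{theorem}

For $x\in[0,1]$ we write $x^\sharp=x\wedge(1-x)$. Since $h-1$ has mean zero, $g$ can be
replaced by $1-g$, so that
\begin{equation}\label{eqGh}
\Big|\int(h-1)\,g\,d\mu\Big|\leq G_h\big(\mu(g)^\sharp\big)\qquad\text{whenever }0\leq g\leq1.
\end{equation}

\subsection{\bf One step of the evolving sets.}

Put
$$\eta=\frac1{200},\qquad\tau(v)=\frac v{2\eta^2\,\kappa(\eta v)}\quad(0<v\leq1/2).$$
Note that $\tau(v)/v$ is non-increasing.

\begin{lemma}\label{lemstep}
Let $S$ be a Borel set with $v=\mu(S)^\sharp>0$, let $U$ be uniform on $[0,1]$, and let
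$S'=\{P_{\tau(v)}\one_S>U\}$. Then $V=\mu(S')^\sharp$ satisfies
\begin{equation}\label{eqstep}
\E V\leq v\qquad\text{and}\qquad\Prob(V\leq v/4)\geq1/2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\E\mu(S')=\mu(S)$, and $x\mapsto x^\sharp$ is concave. This gives the first claim.

For the second one, taking complements if necessary, we may assume that $\mu(S)=v$. Let
$g_t=P_t\one_S$ and let $m$ be a median of $g_t$. Then $\int|g_t-m|\,d\mu\leq\int g_t\,d\mu=v$,
hence
$$\Var_\mu(g_t)\leq\int(g_t-m)^2d\mu\leq\eta v+\mu(|g_t-m|\geq\eta).$$
Suppose that $\Var_\mu(g_t)>3\eta v$. Then for one choice of sign, the function
$1\wedge(\pm(g_t-m))_+/\eta$ is a competitor in the definition of $\kappa(\eta v)$, so that
$\cE(g_t)\geq\eta^2\kappa(\eta v)$. Since $\Var_\mu(g_0)\leq v$, it follows from \eqref{eqvar}
that $\Var_\mu(g_{\tau(v)})\leq3\eta v$. By Chebyshev's inequality, $V\leq48\eta v\leq v/4$ on
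the event $\{|U-v|\geq1/4\}$, which has probability at least $1/2$.
\end{proof}

\subsection{\bf Two Lyapunov functions.}

Iterating Lemma \ref{lemstep} produces a sequence of measures which tends to decrease. The next
lemma will control the time spent on the way down, and also the cost of coming back up.

\begin{lemma}\label{lemlyap}
Let $0<s<1/2$ and $\lambda>0$ be such that $2000\,\lambda\sup_{[s/2,1/2]}\tau\leq1$. Put
$B=480\,\lambda\int_{s/2}^{1/2}\tau(a)\,da/a$. There are functions $\phi_0,\phi_1$ on
$[0,1/2]$, with
$$1\leq\phi_0(v)\leq e^B,\qquad v\leq\phi_1(v)\leq e^Bv,$$
such that for every $v\in[s,1/2]$ and every $[0,1/2]$-valued random variable $V$ satisfying
\eqref{eqstep},
$$\E\phi_i(V)\leq e^{-\lambda\tau(v)}\,\phi_i(v),\qquad i=0,1.$$
\end{lemma}

\begin{proof}
For $v>0$ define
$$y(v)=120\,\lambda\int_{s/2}^{1/2}\Big(\frac av\wedge\frac va\Big)^{1/2}\tau(a)\,\frac{da}a,
\qquad Y(v)=\int_0^vy(a)\,\frac{da}a.$$
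The kernel has total mass $4$ for $da/a$. Hence $y\leq1/4$ and $0\leq Y\leq B$. Moreover
$|vy'(v)|\leq y(v)/2$. For $v\in[s,1/2]$, we keep only $a\in[v/2,v]$ in the integral and use
$\tau(a)\geq(a/v)\tau(v)$, to get
\begin{equation}\label{eqy}
y(v)\geq80\,(1-2^{-3/2})\,\lambda\tau(v)\geq50\,\lambda\tau(v).
\end{equation}
Take $\phi_0=e^Y$ and $\phi_1(v)=v\,e^{B-Y(v)}$. Both functions are increasing, and
$$\frac{v^2\phi_0''}{\phi_0}=-y(1-y)+vy'\leq-\frac y4,\qquad
\frac{v^2\phi_1''}{\phi_1}=-y(1-y)-vy'\leq-\frac y4.$$

Let $\phi$ be one of them, and let $\ell$ be its tangent line at $v$. By concavity
$\ell\geq\phi$. For $a\in[v/2,v]$ we have $\phi(a)/a\geq\phi(v)/v$ and $y(a)\geq y(v)/\sqrt2$.
So for $x\leq v/4$,
$$\ell(x)-\phi(x)=\int_x^v(a-x)\,|\phi''(a)|\,da\geq\int_{v/2}^v\frac{y(a)\phi(a)}{8a}\,da
\geq\frac{y(v)\phi(v)}{25}.$$
By \eqref{eqstep}, $\E\phi(V)\leq\ell(\E V)-y(v)\phi(v)/50\leq(1-y(v)/50)\,\phi(v)$. We
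conclude with \eqref{eqy}.
\end{proof}

\subsection{\bf Proof of Theorem \ref{thmupper}.}

Write $G=G_h$, and put $\eps'=\eta\eps/4$, $R=\eta^{-3}\Theta_G(\eps')$ and $t=12001\,R$. We
shall prove that $D_\cL(t,h)\leq2\eps$, which implies the theorem.

For $k\geq0$ let $s_k=\max\{s\leq1/2:G(s)\leq2^k\eps\}>0$. If $s_0=1/2$, the claim follows from
\eqref{eqGh}, so we assume $s_0<1/2$. Let $k\geq1$ be such that $s_{k-1}<1/2$. Then
$G(s_{k-1})=2^{k-1}\eps$, and by concavity $G(\eta a)\geq2^k\eps'$ for $a\geq s_{k-1}/2$. The
definition of $\Theta_G(\eps')$ now gives
\begin{equation}\label{eqR}
k\sup_{[s_{k-1}/2,\,1/2]}\tau\leq R,\qquad
\int_{s_{k-1}/2}^{1/2}\tau(a)\,\frac{da}a\leq R.
\end{equation}
Therefore Lemma \ref{lemlyap} applies with $s=s_{k-1}$ and $\lambda=\lambda_k:=k/(2000R)$, and
the corresponding $B$ is at most $k/4$.

\smallskip
\emph{Step 1: a martingale.} Fix a Borel set $S_0$ and independent uniform variables
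$U_1,U_2,\dots$ Starting from $t_0=0$, define
$$V_n=\mu(S_n)^\sharp,\qquad t_{n+1}=t_n+\tau(V_n),\qquad
S_{n+1}=\{P_{\tau(V_n)}\one_{S_n}>U_{n+1}\},$$
up to the stopping time
$$N=\min\{n:V_n\leq s_0\ \text{ or }\ t_n+\tau(V_n)>t\}.$$
This stopping time is bounded, since $\tau$ is bounded below on $[s_0,1/2]$. Given the past,
the mean of $\one_{S_{n+1}}$ is $P_{\tau(V_n)}\one_{S_n}$. By the semi-group property,
$\int(h-1)P_{t-t_n}\one_{S_n}\,d\mu$ is then a martingale up to time $N$. So \eqref{eqGh}
yields
\begin{equation}\label{eqrep}
\Big|\int_{S_0}(P_t^*h-1)\,d\mu\Big|\leq\E\,G(V_N).
\end{equation}
By \eqref{eqstep} and concavity, $G(V_n)$ is a supermartingale up to time $N$.

\smallskip
\emph{Step 2: splitting according to the lowest level reached.} Let
$\sigma_k=\inf\{n\leq N:V_n\leq s_k\}$, with $\inf\emptyset=\infty$. If $\sigma_0<\infty$, then
$N=\sigma_0$ and $G(V_N)\leq\eps$. Otherwise, since $s_k=1/2$ for large $k$, one of the events
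$$E_k=\{\sigma_k<\infty,\ \sigma_{k-1}=\infty\},\qquad k\geq1,$$
occurs. On $E_k$ we have $V_N>s_{k-1}$, so $s_{k-1}<1/2$ and $\tau(V_N)\leq R$ by \eqref{eqR}.
It follows that $t_N>2t'$, where $t'=6000R$. Note that $\lambda_kt'=3k$.

Fix such a $k$, and let $\phi_0,\phi_1$ be the associated functions of Lemma \ref{lemlyap}. Both
$e^{\lambda_kt_n}\phi_0(V_n)$ and $e^{\lambda_kt_n}\phi_1(V_n)$ are supermartingales up to time
$N\wedge\sigma_{k-1}$. We distinguish two cases.

Let first $F_k=\{\sigma_k<\infty,\ t_{\sigma_k}>t'\}$. Stopping the first supermartingale at
$N\wedge\sigma_k$ gives $\Prob(F_k)\leq e^{k/4-3k}$. Since $G(V_n)$ is a supermartingale and
$G(V_{\sigma_k})\leq2^k\eps$, we get
$$\E\big[G(V_N)\one_{F_k}\big]\leq2^k\eps\,e^{k/4-3k}.$$

On $E_k\setminus F_k$ we have $t_N-t_{\sigma_k}>t'$. Put $\phi=\phi_0+\phi_1/s_k$. By concavity,
$$G(v)\leq2^k\eps\,(1+v/s_k)\leq2^k\eps\,\phi(v),$$
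while $\phi(V_{\sigma_k})\leq2e^{k/4}$. Apply the optional stopping theorem to
$e^{\lambda_kt_n}\phi(V_n)$, between the times $N\wedge\sigma_k$ and $N\wedge\sigma_{k-1}$. It
gives
$$\E\big[G(V_N)\one_{E_k\setminus F_k}\big]\leq2\cdot2^k\eps\,e^{k/4-3k}.$$

Altogether $\E\,G(V_N)\leq\eps+3\eps\sum_{k\geq1}(2e^{-11/4})^k\leq2\eps$. In view of
\eqref{eqrep}, the proof is complete. \qed

\begin{remark}\label{remchains}
The proof uses the semi-group only through the invariance of $\mu$ and \eqref{eqvar}. It uses
the form only through the inequality $\cE(\chi\circ g)\leq\|\chi\|_{\rm Lip}^2\,\cE(g)$. So
Theorem \ref{thmupper} also holds for every irreducible continuous time Markov chain on a finite
set, reversible or not, with $\kappa$ defined from its Dirichlet form. (If $\kappa$ takes
infinite values, replace it by $\kappa\wedge K$ and let $K\to\infty$.) In particular the mixing
time of such a chain is at most $C\int_0^{1/2}ds/\kappa(s)$. \hfill$\diamondsuit$
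\end{remark}

\section{\bf Capacities, scale by scale.}\label{secscales}

The competitors for $\kappa(s)$ may have a support of measure $1/2$, which prevents us from
combining many of them. We therefore localize. Let $v_i=2^{-i-1}$ for $i\geq0$, and for $i\geq1$
$$\kappa_i=\inf\{\cE(f):f\in\mathcal C,\ \mu(f=1)\geq v_i,\ \mu(f>0)\leq v_{i-1}\},\qquad
\theta_i=\frac{v_i}{\kappa_i}.$$
Clearly $\kappa(v_i)\leq\kappa_i<\infty$. We fix once and for all a competitor $f_i$ for
$\kappa_i$ with $\cE(f_i)\leq2\kappa_i$.

Let $f\geq0$ be a continuous function of $H^1$ with $\mu(f>0)\leq1/2$. We attach to it the
levels
$$r_0=0,\qquad r_i=\sup\{r:\mu(f\geq r)\geq v_i\},\qquad\Delta_i=r_i-r_{i-1}\quad(i\geq1).$$
They satisfy $\mu(f>r_i)\leq v_i\leq\mu(f\geq r_i)$. When $\Delta_i>0$, the function
$1\wedge(f-r_{i-1})_+/\Delta_i$ is a competitor for $\kappa_i$. Summing over $i$, we obtain
\begin{equation}\label{eqslice}
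\sum_{i\geq1}\kappa_i\,\Delta_i^2\leq\cE(f).
\end{equation}

\begin{lemma}\label{lemlocal}
For all $J\geq1$,
$$\int_{v_J}^{1/2}\frac{ds}{\kappa(s)}\leq2\sum_{i\leq J}\theta_i\leq
4\int_{v_{J+1}}^{1/2}\frac{ds}{\kappa(s)},\qquad
\sup_{v_J\leq s<1/2}\frac s{\kappa(s)}\leq4\max_{i\leq J}\theta_i.$$
\end{lemma}

\begin{proof}
If $f$ is a competitor for $\kappa(v_j)$, then $\sum_{i\leq j}\Delta_i=r_j=1$. So \eqref{eqslice}
and the Cauchy-Schwarz inequality give $1/\kappa(v_j)\leq\sum_{i\leq j}1/\kappa_i$, that is
$$\frac{v_j}{\kappa(v_j)}\leq\sum_{i\leq j}2^{i-j}\,\theta_i.$$
Since $\kappa\geq\kappa(v_j)$ on $[v_j,v_{j-1})$, the first and the last inequalities follow.
The remaining one comes from
$\theta_i\leq v_i/\kappa(v_i)\leq2\int_{v_{i+1}}^{v_i}ds/\kappa(s)$.
\end{proof}

\begin{lemma}\label{lemglue}
For every $J\geq1$ there is a non-zero, bounded, continuous function $f\geq0$ in $H^1$, with
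$\mu(f>0)\leq1/2$, such that
$$\Big(\sum_{i\leq J}\sqrt{v_i}\,\Delta_i\Big)^2\geq\frac{\cE(f)}{64}\sum_{i\leq J}\theta_i.$$
\end{lemma}

\begin{proof}
Choose $I=\{1\}$ or $I=\{2,\dots,J\}$ in such a way that $\Sigma=\sum_{i\in I}\theta_i$ is at
least half of $\sum_{i\leq J}\theta_i$. In both cases $\sum_{i\in I}v_{i-1}\leq1/2$. Take
$$f=\max_{i\in I}\ \frac{\sqrt{v_i}}{\kappa_i}\,f_i.$$
Then $\mu(f>0)\leq1/2$, $\cE(f)\leq2\Sigma$, and $r_i\geq\sqrt{v_i}/\kappa_i$ for $i\in I$.
Summing by parts,
$$\sum_{i\leq J}\sqrt{v_i}\,\Delta_i\geq(1-2^{-1/2})\sum_{i\leq J}\sqrt{v_i}\,r_i\geq\Sigma/4.$$
The square of the left hand side is thus at least $\Sigma\,\cE(f)/32$.
\end{proof}

\begin{remark}\label{remspectral}
Let $\Lambda(v)=\inf\{\cE(f)/\int f^2d\mu:0<\mu(f\neq0)\leq v\}$ be the spectral profile. Then
$\theta_i\leq1/\Lambda(v_{i-1})$. So $\sum\theta_i$ is bounded by the sum
$\sum1/\Lambda(v_{i-1})$, which is the dyadic form of the integral used in \cite{GMT}. The
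difference is that $1/\Lambda(v_i)$ is monotone in $i$, so a slow trap is charged at its own
scale and again at every larger one. In particular, if the second sum is finite, then
$\theta_i=O(1/i)$ and the logarithmic Sobolev inequality holds. Example \ref{exnoLS} shows that
the first sum can be finite without it. \hfill$\diamondsuit$
\end{remark}

\section{\bf How much can a drift slow down the convergence?}\label{seclower}

In this section $d\geq3$, and $\mathfrak L$ denotes either $\mathfrak L_{\rm drift}$ or
$\mathfrak L_{\rm rev}$.

\subsection{\bf Short circuits.}

Let $W_0,\dots,W_N$ be disjoint non-empty open sets, which need not be connected. Let
$$\cV=\{\varphi\in H^1:\varphi\text{ is a.e.\ equal to a constant }\varphi_j
\text{ on each }W_j\}.$$
Let $\mathcal F$ be the space of the functions $F\in L^2(\mu)$ which vanish outside
$\bigcup W_j$ and satisfy $\int_{W_j}F\,d\mu=0$ for every $j$.

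We shall use two classical facts.
\begin{itemize}
\item Since $d\geq3$, a finite union $K$ of smooth compact arcs has zero capacity. That is,
there are smooth functions $0\leq\xi\leq1$, equal to $1$ near $K$, supported in any given
neighborhood of $K$, and with arbitrarily small $H^1$ norm.
\item On a connected open set, a smooth compactly supported function with zero $\mu$-integral
is the $\mu$-divergence of a smooth compactly supported vector field.
\end{itemize}

\begin{lemma}\label{lemwires}
Let $u\in\cV$ be bounded, $F\in\mathcal F$ and $\delta>0$. There exist a smooth compactly
supported vector field $Z$ with $\dv Z=0$, and functions $u'\in H^1$, $w\in C_c^\infty(M)$, such
that
$$\|u'-u\|_{H^1}\leq\delta,\qquad Z\cdot\nabla u'=0,\qquad\|Z\cdot\nabla w-F\|_2\leq\delta.$$
\end{lemma}

\begin{proof}
\emph{Step 1: a field with sources and sinks.} Every point has a chart in which $\mu$ is the
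Lebesgue measure: replace the first coordinate by a primitive of the density in that variable.
Hence $F$ can be approximated in $L^2$ by a finite sum $\sum_Qc_Q\one_Q$, where the $Q$ are
disjoint closed cubes of such charts, each contained in some $W_j$, and
\begin{equation}\label{eqbalance}
\sum_{Q\subset W_j}c_Q\,\mu(Q)=0\qquad\text{for every }j.
\end{equation}
Write $Q=[0,l]\times[0,l]^{d-1}$, with coordinates $(x,x')$. For a small $\beta>0$, we
approximate $\one_Q$ in $L^2$ by $\chi_Q'(x)\,\alpha_Q(x')$. Here $\chi_Q$ is smooth, equal to
$0$ for $x\leq\beta$ and to $1$ for $x\geq l-\beta$, and $\alpha_Q\in C_c^\infty((0,l)^{d-1})$
has integral $\mu(Q)$. In this way we may assume that $F_0=\sum_Qc_Q\,\chi_Q'\,\alpha_Q$
satisfies $\|F_0-F\|_2\leq\delta$.

Choose $\zeta_Q\in C_c^\infty((0,l))$ equal to $1$ on $[\beta/2,l-\beta/2]$. Choose
$w_0\in C_c^\infty(M)$ equal to $\chi_Q(x)$ on each $Q$, and set
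$$X=\sum_Qc_Q\,\zeta_Q(x)\,\alpha_Q(x')\,\partial_x.$$
Then $X\cdot\nabla w_0=F_0$. In $Q$, the function $\dv X$ is compactly supported in the union of
the two open slabs
$$Q^0=(0,\beta)\times(0,l)^{d-1},\qquad Q^1=(l-\beta,l)\times(0,l)^{d-1}.$$
Its integral over $Q^i$ is $(-1)^ic_Q\,\mu(Q)$, and $w_0=i$ on $Q^i$.

\smallskip
\emph{Step 2: wires.} The complement of the cubes is connected. For each $j$ and each
$i\in\{0,1\}$, we join the centers of the faces $\{x=il\}$ of the cubes $Q\subset W_j$ by
finitely many smooth arcs, which meet the cubes only at their end points. We obtain a connected
compact set $K_{j,i}$. Since $d\geq3$, the arcs can be put in general position, so that the sets
$K_{j,i}$ are pairwise disjoint.

Let $\xi_{j,i}$ be cut-off functions for these sets as above, with disjoint supports. We take
the support of $\xi_{j,i}$ so small that it meets a cube $Q$ only if $Q\subset W_j$, and then
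only at points where $w_0=i$. Define
$$u'=u+\sum_{j,i}\xi_{j,i}\,(u_j-u),\qquad w=w_0+\sum_{j,i}\xi_{j,i}\,(i-w_0).$$
On the cubes, $u'=u$ and $w=w_0$. Since $u$ is bounded, $\|u'-u\|_{H^1}\leq\delta$ as soon as the
$H^1$ norms and the supports of the $\xi_{j,i}$ are small enough.

\smallskip
\emph{Step 3: closing the circuit.} Let $O_{j,i}$ be the union of the slabs $Q^i$, for
$Q\subset W_j$, and of a connected open neighborhood of $K_{j,i}$ on which $\xi_{j,i}=1$. This set
is open and connected. On it, $u'=u_j$ and $w=i$. By \eqref{eqbalance}, the part of $\dv X$
carried by these slabs has zero integral. It is therefore the divergence of a smooth field
$X_{j,i}$ with compact support in $O_{j,i}$.

The field $Z=X-\sum X_{j,i}$ is divergence free. The fields $X_{j,i}$ annihilate both $u'$ and
$w$, and $X$ is supported inside the cubes. Hence $Z\cdot\nabla u'=X\cdot\nabla u=0$ and
$Z\cdot\nabla w=X\cdot\nabla w_0=F_0$.
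\end{proof}

Restricting $\cE$ to $\cV$ means turning each $W_j$ into a perfect conductor. The next result
says that a Poisson equation for this short-circuited form is approximately a Poisson equation
for some generator in $\mathfrak L$.

\begin{proposition}\label{propshort}
Let $u\in\cV$ be bounded and $q\in L^2(\mu)$. Assume that $\cE(u,\varphi)=\int q\varphi\,d\mu$
for all $\varphi\in\cV$. Then for every $\delta>0$ there are $\cL\in\mathfrak L$ and
$\tilde u\in H^1$ such that $\|\tilde u-u\|_{H^1}\leq2\delta$ and
$$\Big|\cE_\cL(\tilde u,\varphi)-\int q\varphi\,d\mu\Big|\leq5\delta\,\|\varphi\|_{H^1}
\qquad\text{for all }\varphi\in H^1.$$
\end{proposition}

\begin{proof}
View $\mathcal F$ as a subspace of the dual of $H^1$. Its annihilator in $H^1$ is $\cV$, so its
closure consists of all the functionals which vanish on $\cV$. Hence there is $F\in\mathcal F$
such that
$$\Big|\cE(u,\varphi)-\int q\varphi\,d\mu-\int F\varphi\,d\mu\Big|\leq\delta\,\|\varphi\|_{H^1}
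\qquad\text{for all }\varphi\in H^1.$$
Let $Z,u',w$ be given by Lemma \ref{lemwires}. We write $Zf$ for $Z\cdot\nabla f$.

For $\mathfrak L_{\rm drift}$, take $\cL=L+aZ$ and $\tilde u=u'+w/a$, with $a$ so large that
$\|w/a\|_{H^1}\leq\delta$. Since $Zu'=0$,
$$\cE_\cL(\tilde u,\varphi)=\cE(\tilde u,\varphi)-\int\varphi\,Zw\,d\mu,$$
and the result follows.

For $\mathfrak L_{\rm rev}$, let $\Phi_r$ be the flow of $Z$, which preserves $\mu$. Put
$$w'=-\int_0^b(1-r/b)\,w\circ\Phi_r\,dr\ \in C_c^\infty(M).$$
An integration by parts in $r$ gives $Z^2w'=Zw-(w\circ\Phi_b-w)/b$. So
$\|Z^2w'-F\|_2\leq2\delta$ for $b$ large. Take $A=I+a\,Z\otimes Z$ and $\tilde u=u'+w'/a$, with
$a$ so large that $\|w'/a\|_{H^1}\leq\delta$. Then
$$\cE_\cL(\tilde u,\varphi)=\cE(\tilde u,\varphi)+\int Zw'\,Z\varphi\,d\mu
=\cE(\tilde u,\varphi)-\int\varphi\,Z^2w'\,d\mu,$$
and we conclude in the same way.
\end{proof}

\subsection{\bf Putting the traps in series.}

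\begin{proposition}\label{propseries}
For every $J\geq1$ there are $\cL\in\mathfrak L$ and a probability density $h^0\leq1/v_J$ such
that
$$D_\cL(t,h^0)>\frac14\qquad\text{for }\ t=10^{-4}\sum_{i\leq J}\theta_i.$$
\end{proposition}

\begin{proof}
Let $f$ be given by Lemma \ref{lemglue}, and let $i_1<\dots<i_N$ be the indices $i\leq J$ for
which $\Delta_i>0$.

\smallskip
\emph{Step 1: layers and plateaus.} For $i=i_j$, the interval $(r_{i-1},r_i)$ contains two
disjoint closed intervals of length $\Delta_i/3$. For one of them, say $[a_j,b_j]$, the layer
$B_j=\{a_j\leq f\leq b_j\}$ satisfies
$$\mu(B_j)\leq\tfrac12\,\mu(r_{i-1}<f<r_i).$$
The rest of $M$ is divided into the open sets
$$W_0=\{f<a_1\},\qquad W_j=\{b_j<f<a_{j+1}\}\quad(1\leq j<N),\qquad W_N=\{f>b_N\}.$$
They are non-empty, since $M$ is connected. We have $\mu(W_0)\geq1/2$ and $\mu(W_N)\geq v_J$.
Moreover, the layers cover at most half of $\{f\geq r_{i_j}\}$, so that
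$$m_j:=\sum_{l\geq j}\mu(W_l)\geq v_{i_j}/2\qquad(1\leq j\leq N).$$

Let $e_j$ minimize $\cE$ among the functions of $H^1$ which are equal to $0$ on $\{f<a_j\}$ and
to $1$ on $\{f>b_j\}$. By truncation and weak compactness, a minimizer exists with
$0\leq e_j\leq1$. Comparing it with a function of $f$, we find
$$0<c_j:=\cE(e_j)\leq\frac9{\Delta_{i_j}^2}\int_{B_j}|\nabla f|^2d\mu.$$
The layers are disjoint. So the Cauchy-Schwarz inequality and Lemma \ref{lemglue} give
\begin{equation}\label{eqT}
T:=\sum_{j=1}^N\frac{m_j}{c_j}\ \geq\ \frac{\big(\sum_{i\leq J}\sqrt{v_i}\,\Delta_i\big)^2}
{18\,\cE(f)}\ \geq\ \frac1{1152}\sum_{i\leq J}\theta_i.
\end{equation}

\smallskip
\emph{Step 2: the short-circuited Poisson equation.} Let $\varphi\in\cV$. Define $\varphi^{(j)}$
to be $0$ on $\{f<a_j\}$, $\varphi-\varphi_{j-1}$ on $B_j$, and $\varphi_j-\varphi_{j-1}$ on
$\{f>b_j\}$. It agrees with $\varphi-\varphi_{j-1}$ on the open set $W_{j-1}\cup B_j\cup W_j$, so
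it belongs to $H^1$. The function $\varphi^{(j)}-(\varphi_j-\varphi_{j-1})e_j$ vanishes outside
$B_j$, hence is $\cE$-orthogonal to the minimizer $e_j$. As $\nabla e_j=0$ outside $B_j$, we get
$$\cE(e_j,\varphi)=\cE(e_j,\varphi^{(j)})=c_j\,(\varphi_j-\varphi_{j-1}).$$
Put $u=\sum_j(m_j/c_j)\,e_j$. Then $u\in\cV$ and $0\leq u\leq T$, with $u=0$ on $W_0$ and $u=T$ on
$W_N$. For $\varphi\in\cV$,
$$\cE(u,\varphi)=\sum_{j=1}^Nm_j(\varphi_j-\varphi_{j-1})=\int q\varphi\,d\mu,\qquad
q=\sum_{j=1}^N\one_{W_j}-\frac{m_1}{\mu(W_0)}\,\one_{W_0}.$$
Note that $q\leq1$.

\smallskip
\emph{Step 3: the evolution.} Let $\cL$ and $\tilde u$ be given by Proposition \ref{propshort}.
Set $h^0=\one_{W_N}/\mu(W_N)$ and $h_t=P_t^*h^0$. For $t>0$,
$$\frac d{dt}\int\tilde u\,h_t\,d\mu=-\cE_\cL(\tilde u,h_t)\geq-1-5\delta\,\|h_t\|_{H^1}.$$
By \eqref{eqvar}, $\|h_t\|_2\leq\|h^0\|_2$ and
$\int_0^t\|h_s\|_{H^1}^2\,ds\leq(t+\frac12)\|h^0\|_2^2$. These bounds do not depend on $\cL$.
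Therefore
$$\int u\,h_{T/8}\,d\mu\geq T-T/8-O(\delta),$$
with an implied constant that depends only on $T$ and $h^0$. On the other hand
$\int u\,d\mu\leq T/2$. Testing with $g=u/T$, we obtain $D_\cL(T/8,h^0)\geq3/8-O(\delta)$, which
exceeds $1/4$ for small $\delta$. By \eqref{eqT}, $T/8\geq10^{-4}\sum_{i\leq J}\theta_i$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{thmmain} (ii).}

Write $G=G_\psi$, and let $T^*$ be the double supremum in the statement.

Let us first bring a bounded density into $\cH_\psi$. Let $h^0\leq1/v$ be a probability density,
with $v\leq1$. Put $p=G(v)/2$ and $h=1+p\,(h^0-1)$. Then $|h-1|\leq p/v\leq\frac12\psi^{-1}(1/v)$
and $\int|h-1|\,d\mu\leq2p$. By convexity,
$$\int\psi(|h-1|)\,d\mu\leq2p\,\frac{\psi(p/v)}{p/v}\leq1.$$
We have shown that
\begin{equation}\label{eqdilute}
h\in\cH_\psi\qquad\text{and}\qquad D_\cL(t,h)=\tfrac12\,G(v)\,D_\cL(t,h^0).
\end{equation}
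We now bound the two terms of $\Theta_\psi(16\eps)$. By concavity, $G(v_{j-1})\leq2G(v_j)$.

\smallskip
\emph{The integral.} Let $J\geq1$ be such that $G(v_{J-1})>16\eps$, so that $G(v_J)>8\eps$.
Proposition \ref{propseries}, \eqref{eqdilute} and Lemma \ref{lemlocal} give
$$T^*\geq10^{-4}\sum_{i\leq J}\theta_i\geq\frac{10^{-4}}2\int_{v_J}^{1/2}\frac{ds}{\kappa(s)}.$$
As $J$ varies, the increasing intervals $[v_J,1/2]$ cover $\{s\in(0,1/2):G(s)>16\eps\}$.

\smallskip
\emph{The supremum.} Here we use the generator $L$, which belongs to $\mathfrak L$. Let
$s\in[v_j,v_{j-1})$. By Lemma \ref{lemlocal} there is $i\leq j$ with $s/\kappa(s)\leq4\theta_i$,
and $G(s)\leq2G(v_i)$. The function $f_i$ of Section \ref{secscales} satisfies
$$v_i\leq\mu(f_i)\leq2v_i,\qquad\Var_\mu(f_i)\geq\tfrac12\mu(f_i^2)\geq v_i/2,\qquad
\cE(f_i)\leq2\kappa_i.$$
Take $h^0=f_i/\mu(f_i)\leq1/v_i$ and test with $g=f_i$. By the spectral theorem and Jensen's
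inequality,
$$D_L(t,h^0)\geq\frac{\Var_\mu(f_i)}{\mu(f_i)}\,
\exp\Big(-\frac{t\,\cE(f_i)}{\Var_\mu(f_i)}\Big)\geq\frac14\,e^{-4t/\theta_i}.$$
With \eqref{eqdilute}, this yields
$$T^*\geq\frac{\theta_i}4\,\log_+\frac{G(v_i)}{8\eps}\geq\frac1{16}\,\frac s{\kappa(s)}\,
\log_+\frac{G(s)}{16\eps}.$$

Adding the two estimates, $\Theta_\psi(16\eps)\leq(2\cdot10^4+16)\,T^*$. Since $\Theta_\psi$ is
non-increasing, the proof is complete. \qed

\section{\bf Consequences and examples.}\label{secexamples}

\subsection{\bf Exponential decay and uniform ergodicity.}

\begin{proof}[Proof of Corollary \ref{corexp}]
By Theorem \ref{thmmain}, (a) holds if and only if there is $K'$ such that
$\Theta_\psi(\eps)\leq K'\log(1/\eps)$ for all small $\eps$. Assume this. Fixing $s$ and letting
$\eps\to0$ in the second term of \eqref{eqTheta}, we get $s/\kappa(s)\leq K'$, which is the
Poincar\'e inequality. The assumption on $\psi$ means that $G_\psi(s)\to0$ as $s\to0$. Taking
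$\eps=G_\psi(s)/2$ in the first term then gives the rest of (b).

Conversely, assume (b). The second term of \eqref{eqTheta} is $O(\log(1/\eps))$ because
$G_\psi\leq1$. So is the first one, as we see by choosing $s$ with $G_\psi(s)=\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corunif}]
Put $I=\int_0^{1/2}ds/\kappa(s)$. By Lemma \ref{lemlocal}, $I\asymp\sum_i\theta_i$. The measures
$P_t(x,\cdot)$ have densities for $t>0$, so $t_{\rm mix}(\cL)=\sup_hT_\cL(h,1/4)$.

Since $s/\kappa(s)\leq I$, Theorem \ref{thmmain} (i) with $G_\psi=1$ gives
$t_{\rm mix}(\cL)\leq CI$. Proposition \ref{propseries}, with $J\to\infty$, gives the matching
lower bound for both families.

Finally, for $f$ as in \eqref{eqlorentz},
$$\sum_i\sqrt{v_i}\,\Delta_i\leq\int_0^\infty\mu(f>r)^{1/2}\,dr\leq\sum_i\sqrt{2v_i}\,\Delta_i.$$
So \eqref{eqslice} and the Cauchy-Schwarz inequality give $C_{2,1}\leq2\sum_i\theta_i$, while
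Lemma \ref{lemglue} gives $C_{2,1}\geq\frac1{64}\sum_i\theta_i$.
\end{proof}

\subsection{\bf Some optimal rates.}

Let $d\geq3$, and let $\rho(t)$ be the supremum of $D_\cL(t,h)$ over
$\cL\in\mathfrak L_{\rm drift}$ and $h\in\cH_\psi$. In the next two examples, $\asymp$ refers to
$s\to0$, $\eps\to0$ or $t\to\infty$, with constants which may depend on all the data.

\begin{example}
Assume that $\kappa(s)\asymp s^{1+\gamma}$ for some $\gamma>0$, which is typical of polynomial
tails. Let $\psi(u)=u^p$ with $p>1$. Then $G_\psi(s)=s^{1-1/p}$ and
$\Theta_\psi(\eps)\asymp\eps^{-\gamma p/(p-1)}$, so that
$$\rho(t)\asymp t^{-\frac{p-1}{\gamma p}}.$$
The exponent is twice the one given by the weak Poincar\'e inequality and truncation in
\cite[Section 2.1]{CG}, and there is no logarithmic correction. \hfill$\diamondsuit$
\end{example}

\begin{example}
Assume that $\kappa(s)\asymp s\log^\gamma(1/s)$ with $0\leq\gamma<1$. This interpolates between
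the Poincar\'e and the logarithmic Sobolev inequalities. Let $\psi(u)=u\log^\beta(e+u)$ with
$\beta>0$. Then $G_\psi(s)\asymp\log^{-\beta}(1/s)$ and
$\Theta_\psi(\eps)\asymp\eps^{-(1-\gamma)/\beta}$, so that
$$\rho(t)\asymp t^{-\beta/(1-\gamma)}.$$
For $\gamma=0$ and $\beta=1$, this shows that the rate $1/t$ of \cite[Section 2.1]{CG} cannot be
improved. \hfill$\diamondsuit$
\end{example}

\subsection{\bf Two examples built on the line.}

Let $\mu$ be the probability measure on $\R$ whose density $\pi(y)$ is proportional to
$\exp(-\sqrt{1+y^2})$. Equip $\R$ with the metric $\vartheta(y)\,dy^2$, where $\vartheta$ is
smooth, even and positive, and $\int\sqrt\vartheta\,dy=\infty$. Then
$\cE(f)=\int(f')^2\vartheta^{-1}d\mu$. Define $y(s)$ by $\mu([y(s),\infty))=s$, and let
$R(y)=\int_0^y\vartheta/\pi$. We claim that
$$R(y(s))\leq1/\kappa(s)\leq2R(y(s/2)).$$
For the first inequality, test with $1\wedge R(y_+)/R(y(s))$. For the second one, note that any
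competitor takes both values $0$ and $1$ on $[-y(s/2),y(s/2)]$, and use the Cauchy-Schwarz
inequality. Since $\mu([y,\infty))\asymp\pi(y)\asymp e^{-y}$ for $y\geq0$, we deduce
\begin{equation}\label{eq1d}
\int_0^{1/2}\frac{ds}{\kappa(s)}\leq C\int_0^\infty\vartheta,\qquad
c\int_{(y(s)-1)_+}^{y(s)}\vartheta\ \leq\ \frac s{\kappa(s)}\ \leq\ C\sup\vartheta,
\end{equation}
with universal constants.

\begin{example}\label{exnoLS}
Take $\vartheta\geq1/(1+y^2)$, integrable, and such that
$\int_{k^3-1}^{k^3}\vartheta\geq k^{-2}$ for all $k\geq1$. By \eqref{eq1d},
$\int_0ds/\kappa(s)<\infty$. So condition (b) of Corollary \ref{corexp} holds for every $\psi$
considered there, and the diffusion is uniformly ergodic by Theorem \ref{thmmain} (i). But when
$y(s)=k^3$ we have $s\log(1/s)/\kappa(s)\geq ck$. Hence the logarithmic Sobolev inequality
fails. As the Poincar\'e inequality holds, the semi-group cannot be ultracontractive.
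\hfill$\diamondsuit$
\end{example}

\begin{example}
This example shows that the supremum over the drifts cannot be dropped. As in \cite{Koz}, we
use one piece for each range of scales. Let $M=\R^d$, $d\geq3$, be the product of the lines
associated with
$$\vartheta_k(y)=\frac{2^k}{4^k+y^2},\qquad k=1,\dots,d.$$
By \eqref{eq1d} and Theorem \ref{thmmain} (i), the $k$-th factor is within $\eps$ of equilibrium,
from any starting point, after a time $C(1+2^{-k}\log(1/\eps))$. Taking $\eps=2^{-k-2}$ and
summing over $k$, we find $t_{\rm mix}(L)\leq C'$, with $C'$ independent of $d$.

On the other hand, the profile of the product is at most the profile of each factor. So
\eqref{eq1d} gives $s/\kappa(s)\geq c\,2^{-k}$ when $2^{k-1}\leq y(s)\leq2^k$. Each of these $d$
ranges contributes a universal amount to $\int ds/\kappa(s)$. By Corollary \ref{corunif}, there
is a smooth, compactly supported, divergence free drift $Z$ such that
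$$t_{\rm mix}(L+Z\cdot\nabla)\geq c'\,d\;t_{\rm mix}(L).$$
The same slowdown can be obtained within reversible diffusions, by increasing the diffusion
matrix on a compact set. \hfill$\diamondsuit$
\end{example}

\end{document}
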